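\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\mfM}{{\mathfrak M}}
\newcommand{\KM}{{\mathcal K}_m(X)}
\newcommand{\R}{{\bf R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\emp}{\emptyset}
\newcommand{\LF}[1]{F^{\langle #1\rangle}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dhf}{\operatorname{d_H}}
\newcommand{\pf}{\par{\it Proof.} }
\newcommand{\bx}{\hspace{8mm}$\blacksquare$\medskip}

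\begin{document}
\begin{center}
{\bf The Core of a Set-Valued Mapping in Every Dimension.\\[1mm]
Local Refinements, H\"older Selections and Sharp Constants in the Plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $F$ map a pseudometric space into the compact convex subsets of dimension
at most $m$ of a Banach space $X$, and suppose that $F$ satisfies the hypothesis
of the Finiteness Principle for Lipschitz selections. Shvartsman conjectured
that $\ell=\min\{m+1,\dim X\}$ balanced refinements turn $F$ into a core, that
is, a submapping which is Lipschitz in the Hausdorff distance. He proved this
for $\ell\le2$. We show that a localized form of his iteration produces a core
in $\ell$ steps for all $m$ and $X$, and that fewer steps do not suffice.
For $\alpha$-H\"older selections we prove the conjecture itself in every
dimension when $\alpha<1/m$; the order $1/m$ is sharp. In the plane we find the
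optimal Lipschitz constant of the core, which replaces $100$ by $12$, and we
determine all admissible parameters for $X=\ell^2_\infty$.
\end{abstract}

\tableofcontents

\section{Introduction.}

Throughout, $\mfM=(\Mc,\rho)$ is a {\it pseudometric space}: distinct points
may be at distance $0$ or $+\infty$. By $X\ne\{0\}$ we denote a real Banach
space with closed unit ball $B$, and we set $B(p,r)=p+rB$ and $\infty\cdot B=X$.
Given $m\ge1$, let $\KM$ be the family of non-empty compact convex subsets of
$X$ of dimension at most $m$, and let
$$
\ell=\min\{m+1,\dim X\}.
$$
A {\it selection} of $F:\Mc\to\KM$ is a map $f:\Mc\to X$ with $f(x)\in F(x)$
on $\Mc$. We work under the following {\it finiteness hypothesis}:
\begin{quote}
(FH)\quad The restriction of $F$ to any set of at most $2^\ell$ points has a
$1$-Lipschitz selection.
\end{quote}

\begin{theorem}\label{FP} (Fefferman, Shvartsman \cite{FS}) If $F$ satisfies
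{\rm (FH)}, then $F$ has a selection whose Lipschitz seminorm is bounded in
terms of $m$ alone.
\end{theorem}

The proof of this Finiteness Principle passes through the following object.

\begin{definition} {\em A mapping $G:\Mc\to\KM$ is a {\it $\gamma$-core} of $F$
if $G(x)\subset F(x)$ and $\dhf(G(x),G(y))\le\gamma\rho(x,y)$ for all
$x,y\in\Mc$. Here $\dhf$ is the Hausdorff distance.}
\end{definition}

Composing a $\gamma$-core with the Steiner-type selector of \cite{S04} gives a
$C(m)\gamma$-Lipschitz selection. The core in \cite{FS} is an intersection over
all finite trees mapped into $\Mc$, and showing that it is non-empty is the
hard part of that work.

\begin{problem}\label{PR} {\em Produce a core of $F$ by an explicit iteration
with as few steps as possible.}
\end{problem}

Shvartsman \cite{S20,S22} proposed the {\it balanced refinements} of $F$. Given
positive numbers $\lambda_1,\lambda_2,\dots$, these are the mappings
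$F^{[0]}=F$ and
\begin{equation}\label{BR}
F^{[k]}(x)=\bigcap_{z\in\Mc}\left[F^{[k-1]}(z)+\lambda_k\,\rho(x,z)B\right].
\end{equation}

\begin{conjecture}\label{CJ} (\cite[Conjecture 1.8]{S20}) Given $\mfM$, $X$ and
$m$, one can choose $\lambda_1,\dots,\lambda_\ell,\gamma\ge1$ so that
$F^{[\ell]}$ is a $\gamma$-core of $F$ whenever $F$ satisfies {\rm (FH)}.
\end{conjecture}

The main result of \cite{S20,S22}, Theorem 1.9 there, confirms this for
$\dim X=2$ and
\begin{equation}\label{OLD}
\lambda_1\ge e(\mfM,X),\qquad\lambda_2\ge3\lambda_1,\qquad
\gamma\ge\lambda_2(3\lambda_2+\lambda_1)^2/(\lambda_2-\lambda_1)^2 .
\end{equation}
Here $e(\mfM,X)$ is the least $e\ge1$ such that every $1$-Lipschitz map from a
subset of $\Mc$ into $X$ has an $e$-Lipschitz extension to $\Mc$. It is at most
$4/3$ when $\dim X=2$, and equals $1$ for $X=\ell^2_\infty$; see
\cite[Section 3]{S20}. The same papers settle the case $m=1$, and the case
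$X=\ell^2_\infty$ is studied further in \cite[Section 7]{S23}. In all these
results $\ell\le2$.

Our first result solves Problem \ref{PR} in every dimension. We change
(\ref{BR}) in one respect: the set taken from the point $z$ is computed from
the values of $F$ within a distance $s$ of $z$, and $s$ is added to
$\rho(x,z)$.

\begin{definition} {\em For $x\in\Mc$ and $0\le r<\infty$ put
$\LF{0}(x,r)=F(x)$ and
\begin{equation}\label{LBR}
\LF{k}(x,r)=\bigcap_{\substack{z\in\Mc,\ s\ge0\\ \rho(x,z)+s\le r}}
\left[\LF{k-1}(z,s)+\lambda_k\,(\rho(x,z)+s)B\right].
\end{equation}
We call $\LF{k}(x)=\bigcap_{r}\LF{k}(x,r)$ the $k$-th {\it local balanced
refinement} of $F$.}
\end{definition}

Note that $\LF{1}(x)=F^{[1]}(x)$, and that by induction
\begin{equation}\label{SW}
F^{[k]}(x)\subset\LF{k}(x)\subset\LF{k}(x,r)\subset F(x).
\end{equation}
Below, $\kappa=\kappa(m)\ge1$ is the constant from Lemma \ref{NE}.

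\begin{theorem}\label{MAIN} Let $m$ and $X$ be arbitrary, and let
$L=2^{\ell+6}$.

(i) Suppose that
$$
\lambda_1\ge2\kappa,\qquad\lambda_{k+1}\ge L\lambda_k\quad(1\le k<\ell),\qquad
\gamma\ge(2L+1)^{\ell+2}\lambda_\ell .
$$
Then, for every $\mfM$ and every $F:\Mc\to\KM$ satisfying {\rm (FH)}, the
mapping $\LF{\ell}$ is a $\gamma$-core of $F$.

(ii) The number $\ell$ is optimal. For every $\gamma$ there are a finite
ultrametric space $\Mc$ and a mapping $F:\Mc\to\KM$ with a constant selection
such that no $\gamma$-core of $F$ contains $F^{[k]}$ (or $\LF{k}$) when
$k<\ell$ and $\lambda_1,\dots,\lambda_k\ge1$.
\end{theorem}

Part (i) with $\lambda_k=2\kappa\lambda L^{k-1}$, together with (\ref{SW}),
shows that the refinements (\ref{BR}) stabilize after $\ell$ steps up to a
change of constants.

\begin{corollary} Let $F$ satisfy {\rm (FH)}, let $\lambda\ge1$ and let
$\lambda_1,\dots,\lambda_\ell\le\lambda$. Then $F^{[\ell]}$ is contained in a
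$C(m)\lambda$-core of $F$. Hence it is contained in the balanced refinements of
$F$ of all orders whose parameters are at least $C(m)\lambda$.
\end{corollary}

Our second result concerns Conjecture \ref{CJ} as stated. If $d$ is a
pseudometric and $\rho=d^{\,\alpha}$, then $\rho$-Lipschitz selections are the
$\alpha$-H\"older selections on $(\Mc,d)$.

\begin{theorem}\label{HOL} (i) Let $0<\alpha<1/m$. There is
$L'=L'(m,\alpha)$ such that Conjecture \ref{CJ} holds for every $X$ and every
pseudometric of the form $\rho=d^{\,\alpha}$, provided
$$
\lambda_1\ge\kappa,\qquad\lambda_{k+1}\ge L'\lambda_k\quad(1\le k<\ell),\qquad
\gamma\ge L'\lambda_\ell .
$$
In particular, it holds in all dimensions for every ultrametric space.

(ii) Let $m\ge6$ and $3/(m-2)\le\alpha<1$. There are an $m$-dimensional space
$X$ and a pseudometric space $(\Mc,d^{\,\alpha})$ with the following property.
For all $N\ge1$ and $\lambda_1,\dots,\lambda_N,\gamma>0$ there is
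$F:\Mc\to\KM$ with a constant selection such that $F^{[N]}$ is not a
$\gamma$-core.
\end{theorem}

Thus the order $1/m$ is sharp, and some modification of (\ref{BR}) is
unavoidable in Theorem \ref{MAIN}. Finally, we give the sharp form of
(\ref{OLD}).

\begin{theorem}\label{PL} Let $\dim X=2$. Conjecture \ref{CJ} holds whenever
\begin{equation}\label{NEW}
\lambda_1\ge e(\mfM,X),\qquad\lambda_2\ge2e(\mfM,X),\qquad\lambda_2>\lambda_1,
\qquad\gamma\ge\lambda_2\,\frac{\lambda_2+3\lambda_1}{\lambda_2-\lambda_1}.
\end{equation}
For $X=\ell^2_\infty$ and $m=2$, a triple $(\lambda_1,\lambda_2,\gamma)$ works
for all $\mfM$ if and only if it satisfies (\ref{NEW}).
\end{theorem}

For example, the triple $(4/3,4,100)$ given in \cite{S20,S22} for an arbitrary
plane becomes $(4/3,4,12)$. The triple $(1,3,15)$ given there for
$\ell^2_\infty$ becomes $(1,3,9)$, and in this space no choice of
$\lambda_1,\lambda_2$ allows $\gamma<9$.

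\begin{remark} {\em We do not use Theorem \ref{FP}. Therefore Theorem
\ref{MAIN} and the selector of \cite{S04} give a short proof of it, without
metric trees, Nagata dimension or partitions of unity. We have not optimized
the constants in Theorem \ref{MAIN}. We determine neither the exact threshold
in Theorem \ref{HOL} nor the exact range of parameters for planes other than
$\ell^2_\infty$.}
\end{remark}

\section{Auxiliary results on balanced refinements.}

We use Helly's Theorem \cite{DGK} in the following form. A family of closed
convex subsets of an $N$-dimensional affine space, which is finite or has a
compact member, has a common point if any $N+1$ of its members do.

For $n\in X^*$ let $\sigma(K,n)=\sup_K n$. If compact convex sets
$C_0,\dots,C_s$ have a common point, then
\begin{equation}\label{SUP}
\sigma\Big(\bigcap_i C_i,\,n\Big)=
\inf\Big\{\sum_i\sigma(C_i,n_i):\ \sum_i n_i=n\Big\}.
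\end{equation}
This is the minimax theorem for the function
$n(p_0)+\sum_{i\ge1}n_i(p_i-p_0)$, where $p_i\in C_i$ and $n_i\in X^*$.

We also need the following result.

\begin{theorem}\label{KS} (\cite[Theorem 1.2]{S02}; see also
\cite[Section 1]{FS}) If $\Mc$ is finite and $F:\Mc\to\KM$ satisfies
{\rm (FH)}, then $F$ has a selection whose Lipschitz seminorm is bounded in
terms of $m$ and $\#\Mc$.
\end{theorem}

The next lemma uses a standard argument; cf. \cite{FIL,FS}.

\begin{lemma}\label{NE} There is $\kappa=\kappa(m)\ge1$ such that
$F^{[\ell]}(x)\ne\emp$ for all $x$, whenever $F$ satisfies {\rm (FH)} and
$\lambda_1,\dots,\lambda_\ell\ge\kappa$.
\end{lemma}
\pf Let $N_0=1$ and $N_{k+1}=(m+1)N_k+1$. By Theorem \ref{KS} we can choose
$\kappa$ so that $F$ has a $\kappa$-Lipschitz selection on every set of at most
$N_{m+2}$ points. For a finite $S\ni x$ let $O(x,S)$ be the set of values at
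$x$ of the $\kappa$-Lipschitz selections of $F|_S$. It is a compact convex
subset of $F(x)$. Put
$$
\Omega_k(x)=\bigcap\{O(x,S):x\in S,\ \#S\le N_k\}.
$$
Helly's Theorem in the affine hull of $F(x)$ gives $\Omega_\ell(x)\ne\emp$.

Let $p\in\Omega_{k+1}(x)$, and let $S_1,\dots,S_{m+1}\ni z$ have at most $N_k$
points each. There is a $\kappa$-Lipschitz selection $f$ on
$\{x\}\cup\bigcup S_i$ with $f(x)=p$, and $f(z)$ lies in all the sets
$O(z,S_i)\cap B(p,\kappa\rho(x,z))$. By Helly's Theorem,
$p\in\Omega_k(z)+\kappa\rho(x,z)B$. Since $\Omega_0=F$, induction gives
$\Omega_k\subset F^{[k]}$ for $k\le\ell$.\bx

\begin{lemma}\label{FIN} Let $\rho=d^{\,\alpha}$, $0<\alpha\le1$, and let
$F^{[k]}$ have non-empty values. For $\delta>0$ and a finite $S\subset\Mc$ of
finite diameter, let $F^{[j]}_{S,\delta}$ be the refinements of $F|_S$ for the
metric equal to $(d+\delta)^\alpha$ off the diagonal. If every
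$F^{[k]}_{S,\delta}$ is a $\gamma$-core, then so is $F^{[k]}$.
\end{lemma}
\pf Points at infinite distance from $x$ contribute the set $X$ to (\ref{BR}),
so we may assume that $\rho<\infty$. For a decreasing net of compact sets
$K_\nu$ and numbers $t_\nu\downarrow t$ we have
$\bigcap(K_\nu+t_\nu B)=(\bigcap K_\nu)+tB$. By induction on $j$, it follows
that $F^{[j]}_{S,\delta}(x)$ decreases to $F^{[j]}(x)$ as $S\uparrow\Mc$ and
$\delta\downarrow0$. The same identity lets us pass to the limit in
$F^{[k]}_{S,\delta}(y)\subset
F^{[k]}_{S,\delta}(x)+\gamma(d(x,y)+\delta)^\alpha B$.\bx

The last lemma of this section will be used in examples.

\begin{lemma}\label{CONE} Let $E$ map a finite metric space $\Mc_0$ into the
non-empty compact convex subsets of a finite dimensional space $Y$. Suppose
that $E^{[N-1]}$ has non-empty values and $E^{[N]}(x)=\emp$ for some $x$. Let
$\Mc=\Mc_0\cup\{y\}$, where $y$ is at a sufficiently large finite distance from
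$\Mc_0$. Then for every $\gamma$ there is a mapping $F$ from $\Mc$ into the
compact convex subsets of $Y\oplus_\infty\R$ containing $0$, such that
$F^{[N]}$ is not a $\gamma$-core.
\end{lemma}
\pf Let $E(y)$ be a ball containing all the other values of $E$. If $y$ is far
enough, then $E^{[j]}(y)=E(y)$ for $j\le N$, and these refinements do not
change on $\Mc_0$. Put
$$
F_R(w)=\conv\left(\{0\}\cup(E(w)\times\{R\})\right),\qquad R>0 .
$$
Suppose that $(u_R,h_R)\in F_R^{[j]}(w)$ along a sequence $R\to\infty$, with
$R-h_R$ bounded. Then every limit point of the bounded sequence $u_R$ lies in
$E^{[j]}(w)$. For $j=0$ this holds because $u_R\in(h_R/R)E(w)$. For $j\ge1$ it
follows by induction from (\ref{BR}), on passing to subsequences.

Now $F_R^{[N]}(y)\supset E(y)\times\{R\}$. If every $F_R^{[N]}$ were a
$\gamma$-core, such a sequence would exist for $j=N$ and $w=x$. This
contradicts $E^{[N]}(x)=\emp$.\bx

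\section{Main Theorem for an arbitrary Banach space.}

In this section we prove Theorem \ref{MAIN}.

\subsection{Local refinements near a long segment.}

For pairs $P=(z,s)$ and $Q=(x,r)$ we write $P\preceq Q$ if $\rho(x,z)+s\le r$.
This relation is reflexive and transitive. Put $A_k(Q)=\LF{k}(x,r)$. These sets
are compact and convex, they decrease as $r$ grows, and
\begin{equation}\label{DOWN}
A_k(x,r)\subset A_{k-1}(P)+\lambda_k rB\qquad\text{whenever }P\preceq(x,r).
\end{equation}

The next proposition is the key step. Its proof gains one independent direction
at each level of the iteration, an idea that appears in a different form in the
inductions of \cite{FIL,FS}.

\begin{proposition}\label{KEY} Let $\ve=2^{-\ell-5}$, and let
$\lambda_{k}\le\ve\lambda_{k+1}$ for $1\le k<\ell$. Let $Q=(x,r)$, $a,b\in X$
and $h>0$ satisfy
$$
\lambda_\ell r\le h\le\ve\|a-b\|,\qquad
a,b\in A_{\ell-1}(P)+hB\quad\text{for all }P\preceq Q .
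$$
Then $(a+b)/2\in A_\ell(Q)+hB$.
\end{proposition}
\pf Suppose not.

{\it STEP 1.} For $k=\ell,\dots,0$ we construct pairs $Q_k=(x_k,r_k)$ and
segments $[a_k,b_k]$ with midpoints $c_k$ and lengths $\Delta_k>0$. For $k\ge1$
we also construct numbers $h_k$ such that
\begin{itemize}
\item[(a)] $\lambda_kr_k\le h_k\le\ve\Delta_k$;
\item[(b)] $[a_k,b_k]\subset A_{k-1}(P)+h_kB$ for all $P\preceq Q_k$;
\item[(c)] $c_k\notin A_k(Q_k)+h_kB$.
\end{itemize}
For $k=\ell$ we take the given data.

Assume that (a)--(c) hold for some $k\ge1$. By (b) there is
$b_{k-1}\in A_{k-1}(Q_k)$ with $\|b_{k-1}-c_k\|\le h_k$. By (c),
$b_{k-1}\notin A_k(Q_k)$. Hence there is $Q_{k-1}\preceq Q_k$ such that
$$
\Delta_{k-1}:=\dist(b_{k-1},A_{k-1}(Q_{k-1}))>\lambda_kt,\qquad\text{where }
t=\rho(x_k,x_{k-1})+r_{k-1}\le r_k .
$$
Let $a_{k-1}$ be a point of $A_{k-1}(Q_{k-1})$ nearest to $b_{k-1}$. By (b),
\begin{equation}\label{CC}
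\Delta_{k-1}\le2h_k,\qquad\text{so that}\qquad\|c_{k-1}-c_k\|\le2h_k .
\end{equation}

If $k\ge2$, put $h_{k-1}=\lambda_{k-1}t$. Then $h_{k-1}\le\ve h_k$, and (a)
holds for $k-1$. We have $a_{k-1}\in A_{k-1}(Q_{k-1})$,
$b_{k-1}\in A_{k-1}(x_k,t)$ and $Q_{k-1}\preceq(x_k,t)$, so (\ref{DOWN}) gives
(b) for $k-1$. Finally,
$\dist(c_{k-1},A_{k-1}(Q_{k-1}))=\Delta_{k-1}/2>h_{k-1}$, which is (c).

\smallskip
{\it STEP 2.} Let $u_k=(b_k-a_k)/\Delta_k$. For $j<\ell$ choose a unit
functional $n_j$ with $n_j(b_j-p)\ge\Delta_j$ for all $p\in A_j(Q_j)$. Then
$n_j(u_j)=1$. Choose also a unit functional $n_\ell$ with $n_\ell(u_\ell)=1$.
We claim that
\begin{equation}\label{TRI}
|n_j(u_k)|\le9\ve\qquad\text{for }0\le j<k\le\ell .
\end{equation}
Note that $h_1+\dots+h_k\le\frac32h_k$. Let $p\in\{a_k,b_k\}$. By (b), (a) and
(\ref{DOWN}),
\begin{equation}\label{NEAR}
\dist(p,A_j(Q_j))\le h_k+h_{k-1}+\dots+h_{j+1}\le\tfrac32h_k .
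\end{equation}
Thus $n_j(p-b_j)\le\frac32h_k$. From $\|b_j-c_{j+1}\|\le h_{j+1}$ and
(\ref{CC}) we get $\|b_j-c_k\|\le3h_k$. Hence $n_j(p-c_k)\le\frac92h_k$. Since
$p-c_k=\pm\Delta_ku_k/2$ and $h_k\le\ve\Delta_k$, this proves (\ref{TRI}).

\smallskip
{\it STEP 3.} There are real numbers $t_0,\dots,t_\ell$ with
$$
\sum|t_k|=1\qquad\text{and}\qquad\Big\|\sum t_ku_k\Big\|\le3\ve .
$$
If $\ell=\dim X$, this holds because $u_0,\dots,u_\ell$ are linearly dependent.
Otherwise $\ell=m+1$. By (\ref{NEAR}) with $j=0$, each of $u_1,\dots,u_{m+1}$
lies within $3\ve$ of the linear span of $F(x_0)-F(x_0)$. This span has
dimension at most $m$, so we may take $t_0=0$ and use a linear dependence among
the approximating vectors.

Applying $n_j$ and using (\ref{TRI}), we obtain
$|t_j|\le\sum_{i<j}|t_i|+12\ve$. Hence $|t_j|\le12\cdot2^j\ve$, and
$1=\sum|t_j|<24\cdot2^\ell\ve=3/4$, a contradiction.\bx

\subsection{The Lipschitz property.}

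Assume the hypotheses of Theorem \ref{MAIN}(i), and write
$\Lambda=\lambda_\ell$. Let $\widetilde A(x,r)$ be the set $\LF{\ell}(x,r)$
formed with the parameters $\lambda_1,\dots,\lambda_{\ell-1},\Lambda/2$.
Proposition \ref{KEY} applies to these parameters, as $\ve=2/L$. By Lemma
\ref{NE} and (\ref{SW}), all the sets $\widetilde A(x,r)$ and $\LF{\ell}(x)$
are non-empty.

Fix $x\in\Mc$. For pairs $P=(z,s)$ with $t(P):=\rho(x,z)+s<\infty$ put
$$
C(P)=A_{\ell-1}(P)+\Lambda t(P)B,\qquad
\varphi(p)=\sup_P\,\left[\dist(p,A_{\ell-1}(P))-\Lambda t(P)\right].
$$
Then $\LF{\ell}(x)=\bigcap_PC(P)$, and $\varphi$ is a finite $1$-Lipschitz
function on $X$.

\begin{lemma}\label{SL} If $r>0$ and $\varphi(p)\le\Lambda r$, then
$\dist(p,\widetilde A(x,r))\le L\Lambda r$.
\end{lemma}
\pf Let $h=2\Lambda r$, so that $h/\ve=L\Lambda r$. Pick
$f\in\widetilde A(x,r)$. We may assume that $\|p-f\|>h/\ve$. Both $p$ and $f$
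lie in $A_{\ell-1}(P)+hB$ for every $P\preceq(x,r)$. Apply Proposition
\ref{KEY} to $a=p$ and the point $b\in[p,f]$ with $\|a-b\|=h/\ve$. It gives
$\dist(p,\widetilde A(x,r))\le h/(2\ve)+h\le h/\ve$.\bx

The next proof repeatedly moves a point towards one that satisfies a constraint
with room to spare. This device is used in \cite{PR} and
\cite[Section 2]{S20}.

\begin{lemma}\label{EB} Let $\delta>0$ and $\varphi(p)\le\delta$. Any $N$ sets
$C(P_1),\dots,C(P_N)$ have a common point in $B(p,(2L+1)^N\delta)$.
\end{lemma}
\pf Order the pairs so that the numbers $t_j=t(P_j)$ are non-decreasing. Let
$\delta_j=(2L+1)^j\delta$ and $p_0=p$. We construct points
$p_j\in\bigcap_{i\le j}C(P_i)$ with $\|p_j-p\|\le\delta_j-\delta$.

Given $p_{j-1}$, note that $\varphi(p_{j-1})\le\delta_{j-1}$. Put
$$
r=t_j+2\delta_{j-1}/\Lambda,\qquad\theta=1-t_j/r=2\delta_{j-1}/(\Lambda r).
$$
Lemma \ref{SL} gives $q\in\widetilde A(x,r)$ with
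$\|q-p_{j-1}\|\le L\Lambda r$. Let $p_j=(1-\theta)p_{j-1}+\theta q$. Then
$\|p_j-p_{j-1}\|\le2L\delta_{j-1}=\delta_j-\delta_{j-1}$. For $i<j$ we have
$t_i\le r$, so $q\in C(P_i)$ and hence $p_j\in C(P_i)$. Moreover, by convexity,
$$
\dist(p_j,A_{\ell-1}(P_j))\le(1-\theta)(\Lambda t_j+\delta_{j-1})
+\theta\Lambda t_j/2=\Lambda t_j ,
$$
so $p_j\in C(P_j)$.\bx

{\it Proof of Theorem \ref{MAIN}(i).} Let $\rho(x,y)<\infty$,
$p\in\LF{\ell}(y)$ and $\delta>\Lambda\rho(x,y)$. The triangle inequality gives
$\varphi(p)\le\delta$. Consider the sets
$$
C(P)\cap F(x)\cap B(p,(2L+1)^{\ell+2}\delta).
$$
Since $C(x,0)\subset F(x)$, Lemma \ref{EB} shows that any $\ell+1$ of them have
a common point. As $\dim F(x)\le\ell$, they all do, by Helly's Theorem. Letting
$\delta\downarrow\Lambda\rho(x,y)$ we get
$\dist(p,\LF{\ell}(x))\le\gamma\rho(x,y)$. The same holds with $x$ and $y$
exchanged.\bx

\subsection{The number of steps.}

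{\it Proof of Theorem \ref{MAIN}(ii).} By monotonicity and (\ref{SW}) it is
enough to treat $F^{[\ell-1]}$ with all parameters equal to $1$. Choose
independent vectors ${\bf e}_1,\dots,{\bf e}_\ell\in X$ and $C$ such that
$\|p\|\le\max|p_j|\le C\|p\|$ for $p=\sum p_j{\bf e}_j$. We work in their span.
Let $0<\tau<1$ and $\delta_j=\tau^{\ell-j}$.

Let $\Mc=\{\pm1\}^{\ell-1}\cup\{y\}$. Put $\rho(y,w)=\tau$, and put
$\rho(w,w')=\delta_{j-1}$ if $j$ is the largest index with $w_j\ne w'_j$. This
is an ultrametric. Define linear forms
$$
\psi^w_\ell(p)=p_\ell,\qquad
\psi^w_j(p)=p_j-\tfrac{\tau}{2}\,w_j\,\psi^w_{j+1}(p)\quad(1\le j<\ell).
$$
They have norm at most $2C$, and $|\psi_j^w|\le2\delta_j$ on the box
$\Pi=\{p:|p_i|\le\delta_i\text{ for all }i\}$. Put
$$
F(w)=\Pi\cap\{\psi_1^w=0\},\qquad F(y)=[0,{\bf e}_\ell].
$$
These sets belong to $\KM$ and contain $0$.

For $0\le j\le\ell-2$ let
$S_j(w)=\{p\in\Pi:p_\ell=1,\ \psi^w_1(p)=\dots=\psi^w_{j+1}(p)=0\}$. This set
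contains ${\bf e}_\ell+\frac\tau2w_{\ell-1}{\bf e}_{\ell-1}$ and lies in
$B({\bf e}_\ell,\tau)$. If $j\ge1$ and $p\in S_j(w)$, then $p_1=\dots=p_j=0$,
and for every $w'$
$$
p'=p+\tfrac\tau2\,w'_j\,\psi^{w'}_{j+1}(p)\,{\bf e}_j\in S_{j-1}(w').
$$
If $w'_i=w_i$ for all $i>j$, then $p'=p$. Otherwise
$\|p'-p\|\le\delta_j\le\rho(w,w')$. By induction, $S_j(w)\subset F^{[j]}(w)$
for $j\le\ell-2$, and ${\bf e}_\ell\in F^{[j]}(y)$ for $j\le\ell-1$.

Now let $G$ be a $\gamma$-core of $F$, and let
$M_j=\max_w\max_{G(w)}|\psi^w_j|/\delta_j$. Then $M_1=0$. If $w'$ differs from
$w$ only at the index $j$, then $\psi^{w'}_j-\psi^w_j=\tau w_j\psi^w_{j+1}$ and
$\dhf(G(w),G(w'))\le\gamma\tau\delta_j$. Hence
$M_{j+1}\le2M_j+2C\gamma\tau$. On $G(y)$ we therefore have
$|p_\ell|\le M_\ell+C\gamma\tau<2^\ell C\gamma\tau$. For small $\tau$ this
gives ${\bf e}_\ell\notin G(y)$.\bx

\section{Balanced refinements and H\"older selections.}

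\subsection{Small exponents.}

For small $\alpha$, a weighted sum of distances to $m+1$ points can be
decreased by moving to one of these points. We need a quantitative form of this
fact.

\begin{lemma}\label{MED} Let $0<\alpha<1/m$, and let $\rho=d^{\,\alpha}$ for a
finite-valued metric $d$. There is $\eta=\eta(m,\alpha)\in(0,1)$ with the
following property. Given points $z_0,\dots,z_s\ne z$, $s\le m$, and weights
$w_i\ge0$ with sum $W$, there is an index $j$ such that
$$
\sum_iw_i\,[\rho(z,z_i)-\rho(z_j,z_i)]\ge\eta\,W\rho(z,z_j).
$$
\end{lemma}
\pf Let $c=1-m\alpha$, $\beta=c/(2m)$ and $d_i=d(z,z_i)$. Assume that
$w_0\ge\dots\ge w_s$, and set $w_{s+1}=0$. Let $k$ be the first index with
$w_{k+1}\le\beta w_k$. Then $w_k\ge\beta^mW/(m+1)$ and
$\sum_{i>k}w_i\le cw_k/2$.

Choose $j\le k$ maximizing $w_jd_j^{\alpha-1}$. The $j$-th term of the sum is
$w_jd_j^\alpha$. By concavity,
$\rho(z_j,z_i)\le d_i^\alpha+\alpha d_i^{\alpha-1}d_j$, so each other term with
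$i\le k$ is at least $-\alpha w_jd_j^\alpha$. Each term with $i>k$ is at least
$-w_id_j^\alpha$. The sum is therefore at least $cw_kd_j^\alpha/2$, and we may
take $\eta=c\beta^m/(2m+2)$.\bx

{\it Proof of Theorem \ref{HOL}(i).} Put $L'=2/\eta$. By Lemmas \ref{NE} and
\ref{FIN}, $F^{[\ell]}$ has non-empty values, and we may assume that $\Mc$ is a
finite metric space.

Suppose that $F^{[\ell]}$ is not a $\gamma$-core. By separation, there are
$y\in\Mc$ and a unit functional $n$ such that, with
$h(\cdot)=\sigma(F^{[\ell]}(\cdot),n)$, the function
$h(\cdot)+\gamma\rho(y,\cdot)$ attains its minimum at some $z\ne y$.

The set $F^{[\ell]}(z)$ is the intersection of $F(z)$, which we call a set of
{\it level} $0$, and of the sets
$$
F^{[j-1]}(z')+\lambda_j\rho(z,z')B,\qquad z'\ne z,\quad1\le j\le\ell,
$$
which we call sets of level $j$. Fix $\ve>0$. By Helly's Theorem we can select
at most $\ell$ of these sets, at most $m$ of them of positive level, whose
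intersection misses $\{n\ge h(z)+\ve\}$. Indeed, if $\dim X\le m$ we apply the
theorem in $X$. Otherwise we apply it to the intersections with $F(z)$, and
select $F(z)$ and at most $m$ other sets.

There are $\ell+1$ levels, so some level $j$ is not represented. If $j\ge1$,
let $K=F^{[j-1]}(z)$; this set lies in every set of level less than $j$. If
$j=0$, then $\dim X\le m$; we let $K$ be a ball containing all values of $F$
and put $\lambda_0=0$. Write the selected sets of level greater than $j$ as
$$
K_i+\mu_i\rho(z,z_i)B,\qquad i=1,\dots,s,
$$
where $s\le m$, $z_i\ne z$ and $\mu_i\ge L'\lambda_j$. By (\ref{SUP}) we can
write $n=\nu+n_1+\dots+n_s$ so that, with $w_i=\mu_i\|n_i\|$,
$$
\sigma(K,\nu)+\sum_{i=1}^s\,[\sigma(K_i,n_i)+w_i\rho(z,z_i)]\le h(z)+\ve .
$$
For any $z'$, the set $F^{[\ell]}(z')$ lies in $K+\lambda_j\rho(z,z')B$ and in
each $K_i+\mu_i\rho(z',z_i)B$. Therefore
$$
h(z')\le h(z)+\ve+\lambda_j\|\nu\|\rho(z,z')
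-\sum_{i=1}^sw_i\,[\rho(z,z_i)-\rho(z',z_i)].
$$
Put $z_0=y$, $w_0=\gamma$ and $W=w_0+\dots+w_s$. Then
$\lambda_j\|\nu\|\le\lambda_j(1+\sum\|n_i\|)\le W/L'$. The minimality of $z$
now gives
$$
\sum_{i=0}^sw_i\,[\rho(z,z_i)-\rho(z',z_i)]\le\ve+\tfrac12\eta W\rho(z,z')
\qquad\text{for all }z'.
$$
By Lemma \ref{MED}, $\ve\ge\frac12\eta\gamma\min_{z'\ne z}\rho(z,z')$. This is
false for small $\ve$.

Finally, if $\rho$ is an ultrametric, then so is $\rho^{1/\alpha}$ for every
$\alpha>0$. This proves the last assertion.\bx

\subsection{Large exponents.}

{\it Proof of Theorem \ref{HOL}(ii).} Let $q=\lfloor(m-1)/2\rfloor$. Then
$2^\alpha>1+\alpha\ln2>1+2/(m-2)\ge1+1/q$.

\smallskip
{\it STEP 1. The space.} Let $V$ be the hyperplane of $\ell_\infty^{q+1}$ on
which the coordinates sum to zero. For $t=0,\dots,q$ let $v_t\in V$ have $t$-th
coordinate $1$ and the other coordinates $-1/q$. These are unit vectors at
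mutual distance $1+1/q$, the classical extremal configuration for Jung's
constant. Put $\nu=2/\alpha$ and $Y=V\oplus_\nu V$. Let $X$ be an
$m$-dimensional space containing $Y\oplus_\infty\R$ isometrically. Enlarging
the ambient space does not affect refinements.

Let $v_{i,t}$ be the copy of $v_t$ in the first summand of $Y$ for odd $i$, and
in the second for even $i$. For balls in $Y$,
\begin{equation}\label{PIN}
\bigcap_tB(\mu v_{i,t},\mu)=\{0\},\qquad
\bigcap_tB(\mu v_{i,t},\mu')=\emp\quad(\mu'<\mu).
\end{equation}
Indeed, for balls of radius $\mu'\le\mu$, the coordinates of a common point in
that summand are all at least $\mu-\mu'$, and their sum is zero. This forces
$\mu'=\mu$ and makes that component vanish. The other component must then
vanish too.

\smallskip
{\it STEP 2. The tree.} Fix $\lambda_1,\dots,\lambda_N$. Let
$N=j_1>\dots>j_k$ be the indices $j$ with
$\lambda_j=\min_{j'\ge j}\lambda_{j'}$, and let $j_{k+1}=0$. Put
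$\mu_i=\lambda_{j_i}$ for $i\ge2$, and take $\mu_1$ slightly larger than
$\lambda_N$. Then $\mu_1\ge\dots\ge\mu_k$, and for some $\theta>0$ and all $i$,
\begin{equation}\label{TH}
\mu_i(1+1/q)+\theta\le2^\alpha\mu_i,\qquad
\mu_i+\theta\le\lambda_j\quad(j_{i+1}<j<j_i).
\end{equation}

Let $\Mc_0$ be the tree of words $w$ of length $|w|\le k$ in the letters
$0,\dots,q$. An edge from depth $i-1$ to depth $i$ has length $d_i$, and $d$ is
the path metric. Put $\rho=d^{\,\alpha}$, $r_i=d_i^\alpha$, $r_0=0$, and
$$
p(w)=\sum_{i\le|w|}\mu_ir_i\,v_{i,w_i},\qquad U_i=\{p(w):|w|\le i\}.
$$
Let $C=2k\mu_1$. We choose positive rationals $d_k>d_{k-1}>\dots>d_1$, in this
order, so small that for $2\le i\le k$
\begin{equation}\label{SC}
\diam U_{i-1}\le\theta r_i,\qquad
(\mu_ir_i+Cr_{i-2})^\nu+(Cr_{i-1})^\nu<\mu_i^\nu(d_i+d_{i-1})^2 .
\end{equation}
This is possible. With $r_{i-2}$ replaced by $0$, the left side of the second
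inequality is $\mu_i^\nu d_i^2+C^\nu d_{i-1}^2$. So the inequality holds for
small $d_{i-1}$, and it persists for small $d_{i-2}$.

Let $|w|=i$ and $|w'|<i$, and suppose that $w'$ is not the parent of $w$. Then
$d(w,w')\ge d_i+d_{i-1}$. For $u\in U_{i-1}$, the two components of $p(w)-u$
have norms at most $\mu_ir_i+Cr_{i-2}$ and $Cr_{i-1}$. By (\ref{SC}),
\begin{equation}\label{E1}
\|p(w)-u\|\le\mu_i\rho(w,w')\qquad\text{for all }u\in U_{i-1}.
\end{equation}
Furthermore,
\begin{equation}\label{E2}
\|p(w)-p(w')\|\le\mu_i\rho(w,w')\qquad\text{whenever }|w'|\le|w|=i .
\end{equation}
For the parent of $w$ this is an equality. For other $w'$ with $|w'|<i$ it
follows from (\ref{E1}). For $w'\ne w$ of length $i$ it follows from
$\rho(w,w')\ge2^\alpha r_i$, (\ref{TH}) and (\ref{SC}).

\smallskip
{\it STEP 3. The mapping.} Let $E(w)=\{p(w)\}$ if $|w|=k$. For other $w$ let
$E(w)$ be a ball in $Y$ containing $U_k$. By (\ref{PIN}) and downward
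induction, $E^{[j_{i+1}]}(w)\subset\{p(w)\}$ for $|w|=i\ge1$. Since
$\lambda_N<\mu_1$, (\ref{PIN}) shows that $E^{[N]}$ is empty at the root.

For $1\le i\le k$ put $S_i(w)=\{p(w)\}$ if $|w|\ge i$, and $S_i(w)=U_{i-1}$
otherwise. By (\ref{E1}) and (\ref{E2}),
\begin{equation}\label{E3}
S_i(w)\subset S_i(w')+\mu_i\rho(w,w')B
\end{equation}
unless $|w'|=i$ and $w$ is the parent of $w'$. Inclusion (\ref{E3}) holds
without this exception after either of two changes. We may replace $\mu_i$ by
$\mu_i+\theta$, by (\ref{SC}). For $i\ge2$ we may instead replace $S_i(w)$ by
its subset $S_{i-1}(w)$, which equals $\{p(w)\}$ in the exceptional case.

Start from $S_k\subset E$. Use the first change at the steps $j_{i+1}<j<j_i$,
and the second at the steps $j=j_i$, $i\ge2$. We obtain $S_i\subset E^{[j]}$
for $j_{i+1}\le j<j_i$. Thus $E^{[N-1]}$ has non-empty values.

Attach a point $y$ to the root by a long edge of rational length. Lemma
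\ref{CONE} gives the required $F$ on this tree. To get a single space $\Mc$,
place all finite trees with rational edge lengths at mutual distance $+\infty$,
and set $F=\{0\}$ on the other trees.\bx

\section{Sharp constants for two dimensional Banach spaces.}

In this section we prove Theorem \ref{PL}. We assume that $\dim X=2$, and write
$a=\lambda_1$, $b=\lambda_2$ and $e=e(\mfM,X)$.

\subsection{Sufficiency.}

\begin{proposition}\label{PNE} Let $F$ satisfy {\rm (FH)}, and let $a\ge e$,
$b\ge2e$. Then $F^{[2]}$ has non-empty values, and
\begin{equation}\label{DS}
\dist(F^{[1]}(u),F^{[1]}(v))\le a\rho(u,v)\qquad\text{for all }u,v\in\Mc .
\end{equation}
\end{proposition}
\pf We use Helly's Theorem as in \cite[Section 3]{S20}, and add two averaging
steps. We may assume that $a=e$, $b=2e$ and $\rho<\infty$. Put
$H(u,z)=F(z)+e\rho(u,z)B$, and call a set $H(u,z)\cap H(u,z')$ a {\it lens} at
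$u$. By (FH) and the definition of $e$:
\begin{quote}
$(*)$\quad For any four points $z$ there is an $e$-Lipschitz map $f:\Mc\to X$
such that $f(u)\in H(u,z)$ for these $z$ and all $u$.
\end{quote}
By $(*)$ and Helly's Theorem, $F^{[1]}(u)\ne\emp$, and a closed convex set
meets $F^{[1]}(u)$ as soon as it meets every lens at $u$. By $(*)$, any lenses
at $u$ and at $v$ are within distance $e\rho(u,v)$ of each other. Using the
preceding criterion at $v$ and then at $u$ gives (\ref{DS}).

The same criterion shows that $F^{[1]}(u)+tB$ is the intersection of the sets
$W+tB$ over all lenses $W$ at $u$. Fix $x$. Let $W_i$ be lenses at $u_i$, and
let $r_i>e\rho(x,u_i)$, $i=1,2,3$. By Helly's Theorem and compactness, it
suffices to find a point within distance $2r_i$ of each $W_i$.

Let $H$ be one of the two sets forming $W_1$. Consider the two sets forming
$W_2$, together with $H+(r_1+r_2)B$ and $W_3+(r_2+r_3)B$. Any three of these
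four sets involve at most four values of $F$, so by $(*)$ they contain a common
point $f(u_2)$. Hence all four intersect. This gives $p\in H$ with
$$
\dist(p,W_2)\le r_1+r_2,\qquad\dist(p,W_3)\le r_1+2r_2+r_3 .
$$
Exchanging the indices $2$ and $3$ gives a point $p'\in H$. Since
$2r_2r_3\le r_2^2+r_3^2$, the point
$(r_3^2\,p+r_2^2\,p')/(r_2^2+r_3^2)\in H$ lies within $r_1+2r_i$ of $W_i$ for
$i=2,3$.

Now consider the two sets forming $W_1$ and the sets $W_i+(r_1+2r_i)B$,
$i=2,3$. Any three of them intersect, by the last paragraph or by $(*)$, so all
four do. By symmetry, there are points $p_j\in W_j$ with
$\dist(p_j,W_i)\le r_j+2r_i$ for $i\ne j$. Let $c=(\sum1/r_j)^{-1}$. The
distance from $\sum_j(c/r_j)p_j$ to $W_i$ is at most
$\sum_{j\ne i}(c/r_j)(r_j+2r_i)=2r_i$.\bx

\begin{proposition}\label{PLIP} Let $b>a$, let $F^{[2]}$ have non-empty values,
and let (\ref{DS}) hold. Then $F^{[2]}$ is a $\gamma$-core with
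$\gamma=b(b+3a)/(b-a)$.
\end{proposition}
\pf The hypotheses persist when $\Mc$ shrinks or $\rho$ grows. So, by Lemma
\ref{FIN}, we may assume that $\Mc$ is a finite metric space. Fix $x$ and put
$$
G_t=\bigcap_z\,[F(z)+a(\rho(x,z)+t)B]\ \cap\
\bigcap_u\,[F^{[1]}(u)+b(\rho(x,u)+t)B].
$$
Then $G_t$ decreases to $G_0=F^{[2]}(x)$ as $t\downarrow0$, and
$F^{[2]}(y)\subset G_{\rho(x,y)}$. It is therefore enough to show that
$$
\sigma(G_{t'},n)\le\sigma(G_t,n)+\gamma(t'-t)\qquad
\text{for }t'>t>0\text{ and }\|n\|=1 .
$$

Let $p$ maximize $n$ on $G_t$. The sets defining $G_t$ have a common interior
point, so the normal cone of $G_t$ at $p$ is the sum of their normal cones. By
Carath\'eodory's theorem, $n=\beta_1n_1+\beta_2n_2$, where $\beta_i\ge0$ and
$n_i$ is a unit outer normal at $p$ to one of these sets. Let $c_i\in\{a,b\}$
be the coefficient of $t$ in that set. Then $n_i\le n_i(p)+c_i(t'-t)$ on
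$G_{t'}$. It remains to prove that $\beta_1c_1+\beta_2c_2\le\gamma$.

If $c_i=b$, the set in question is $F^{[1]}(u_i)+br_iB$ with
$r_i=\rho(x,u_i)+t$. We then write $p=w_i+br_iv_i$, where $w_i$ maximizes $n_i$
on $F^{[1]}(u_i)$ and $n_i(v_i)=\|v_i\|=1$.

\smallskip
{\it Case 1: $c_1=c_2=a$.} Choose $p'\in F^{[1]}(x)$ with $\|p-p'\|\le bt$.
Then $n_i(p-p')\ge at$ for both $i$, so $a(\beta_1+\beta_2)\le b\le\gamma$.

\smallskip
{\it Case 2: $c_1=b$, $c_2=a$.} Let $n_2$ be normal to
$F(z)+a(\rho(x,z)+t)B$. Since $w_1\in F(z)+a\rho(u_1,z)B$, we have
$n_2(w_1-p)\le ar_1$, that is, $n_2(v_1)\ge-a/b$. Hence
$1\ge n(v_1)\ge\beta_1-(a/b)\beta_2$. Also $1=\|n\|\ge\beta_2-\beta_1$. Adding
these gives $\beta_2\le2b/(b-a)$, and so
$$
b\beta_1+a\beta_2\le b+2a\beta_2\le b+4ab/(b-a)=\gamma .
$$

{\it Case 3: $c_1=c_2=b$.} Let $\xi=(b+a)/(b-a)$. The convex cone
$K_i=\{v:\|v\|\le\xi\,n_i(v)\}$ contains the ball $B(br_iv_i,ar_i)$, and
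$n_i>0$ on this ball. We claim that
\begin{equation}\label{CN}
w_i-f\in K_i\qquad\text{for all }f\in F^{[1]}(u_i).
\end{equation}

Let $f\ne w_i$. Each set $F(z)+a\rho(u_i,z)B$ contains $w_i$, $f$ and some
point $p_z\in B(p,ar_i)$. Suppose that the line through $w_i$ and $f$ misses
$B(p,ar_i)$. Then all $p_z$ lie strictly on one side of it. Choose $z$ for
which the triangle $w_ifp_z$ has the smallest angle at $w_i$. Points of
$[w_i,p_z]$ close to $w_i$ lie in all these triangles, and hence in
$F^{[1]}(u_i)$. As $n_i(p_z-w_i)>0$, this contradicts the choice of $w_i$.

So the line contains a point $p'\in B(p,ar_i)$. The vector $w_i-f$ is a
multiple of $p'-w_i\in K_i$, and the factor is non-negative because
$n_i(w_i-f)\ge0$. This proves (\ref{CN}).

By (\ref{DS}) there are $f_i\in F^{[1]}(u_i)$ and $g\in[f_1,f_2]$ with
$\|f_i-g\|\le ar_i$. The vector
$$
v=p-g=(w_i-f_i)+(br_iv_i+f_i-g)
$$
is non-zero and lies in both cones $K_i$. Thus
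$\|v\|\ge n(v)\ge(\beta_1+\beta_2)\|v\|/\xi$, and
$b(\beta_1+\beta_2)\le b\xi\le\gamma$.\bx

Propositions \ref{PNE} and \ref{PLIP} prove the first assertion of Theorem
\ref{PL}.

\subsection{Necessity in $\ell^2_\infty$.}

Let $X=\ell^2_\infty$, with coordinates $(t_1,t_2)$. Suppose that $F^{[2]}$ is
a $\gamma$-core whenever $F$ satisfies (FH). Two singletons at distance $1$
show that $a\ge1$. We verify the other conditions in (\ref{NEW}).

\smallskip
{\it STEP 1: $b\ge2$.} On the real line place $u_1,u_1'$ at $-1$, place $x$ at
$0$, and place $u_2,u_2'$ at $1$. Put
$$
F(u_1)=[(0,2),(2,2)],\qquad F(u_2)=[(2,0),(2,2)],
$$
$$
F(u_1')=F(u_2')=[(0,2),(2,0)],\qquad F(x)=[(1,3),(3,1)].
$$
If $x$ is omitted, the values $(0,2)$ at $-1$ and $(2,0)$ at $1$ form a
$1$-Lipschitz selection. If $u_2'$ (respectively $u_2$) is omitted, take
$(0,2)$ at $-1$, $(1,3)$ at $0$, and $(2,2)$ (respectively $(0,2)$) at $1$. The
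remaining cases are symmetric, so (FH) holds.

We have $F^{[1]}(u_1)\subset\{(0,2)\}$ and $F^{[1]}(u_2)\subset\{(2,0)\}$. A
point of $F^{[2]}(x)$ thus satisfies $t_1\le b$, $t_2\le b$ and $t_1+t_2=4$.
Hence $b\ge2$.

\smallskip
{\it STEP 2: $b\ge a$.} Otherwise Lemma \ref{CONE} applies with $Y=\R$, $N=2$,
and two points at distance $1$ carrying the sets $\{0\}$ and $\{a\}$.

\smallskip
{\it STEP 3: $b>a$ and the bound on $\gamma$.} Let $s>1$ satisfy $(b-a)s<b+a$.
The functional $\psi=(t_2-st_1)/(1+s)$ has norm one, and $0<\psi(-b,-b)<a$.
Choose $w=(-b,w_2)$ with $|w_2|<b$ and $0<\psi(w)<a$.

Let $o=-R(1,s)$. As $R\to\infty$, the distance from $0$ to the segment
$[o,2w-o]$ tends to $\psi(w)$. Fix $R\ge b$ for which it is less than $a$, and
let $D$ be a very large square centered at $0$. On the real line place $u,u'$
at $0$, place $x$ at $1$, and place $y$ at $1+\delta$. Put
$$
F(u)=[o,2w-o],\quad F(u')=D\cap\{\psi\le\psi(w)\},\quad
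F(x)=D\cap\{\psi\le0\},\quad F(y)=D .
$$
All these sets contain $o$, so (FH) holds. Moreover,
$w\in F^{[1]}(u)=F^{[1]}(u')\subset[o,w]$. Therefore
$$
F^{[2]}(x)\subset\{t_1\le0\}\cap\{\psi\le0\}\subset\{t_2\le0\}.
$$

Let $p=\delta\,(b,\,a+s(a+b))$. Then $\psi(p)=a\delta$, so there is
$p'\in F(x)$ with $\|p-p'\|=a\delta\le b\delta$. The origin is an interior
point of $F(u)+aB$, of $F(u')$ and of $D$. For small $\delta>0$ it follows that
$p\in F^{[1]}(y)$ and $p'\in F^{[1]}(x)$; also $\|p-w\|=b(1+\delta)$. Thus
$p\in F^{[2]}(y)$, and consequently
$$
\gamma\ge a+s(a+b).
$$
If $b=a$, then $s$ can be arbitrarily large, which is impossible. So $b>a$.
Letting $s\uparrow(b+a)/(b-a)$ gives $\gamma\ge b(b+3a)/(b-a)$. This completes
the proof of Theorem \ref{PL}.\bx

\begin{thebibliography}{9}
\bibitem{DGK} L. Danzer, B. Gr\"unbaum, V. Klee, Helly's theorem and its
relatives, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963, 101--180.
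\bibitem{FIL} C. Fefferman, A. Israel, G. K. Luli, Finiteness principles for
smooth selection, Geom. Funct. Anal. 26 (2016), 422--477.
\bibitem{FS} C. Fefferman, P. Shvartsman, Sharp finiteness principles for
Lipschitz selections, Geom. Funct. Anal. 28 (2018), 1641--1705.
\bibitem{PR} K. Przes{\l}awski, L. E. Rybi\'nski, Concepts of lower
semicontinuity and continuous selections for convex valued multifunctions,
J. Approx. Theory 68 (1992), 262--282.
\bibitem{S02} P. Shvartsman, Lipschitz selections of set-valued mappings and
Helly's theorem, J. Geom. Anal. 12 (2002), 289--324.
\bibitem{S04} P. Shvartsman, Barycentric selectors and a Steiner-type point of
a convex body in a Banach space, J. Funct. Anal. 210 (2004), 1--42.
\bibitem{S20} P. Shvartsman, The core of a 2-dimensional set-valued mapping.
Existence criteria and efficient algorithms for Lipschitz selections of low
dimensional set-valued mappings, arXiv:2010.04540.
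\bibitem{S22} P. Shvartsman, On the core of a low dimensional set-valued
mapping, Rev. Mat. Iberoam. 38 (2022), 1867--1900.
\bibitem{S23} P. Shvartsman, Existence criteria for Lipschitz selections of
set-valued mappings in $\R^2$, arXiv:2306.14042.
\end{thebibliography}
\end{document}
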